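\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calD}{\mathcal D}
\newcommand{\calV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Multi-type shape theorems]{A short proof of the multi-type shape
theorems for Delaunay FPP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several infections compete for a Poisson--Delaunay triangulation with
i.i.d.\ passage times. Pimentel proved that their interfaces have
asymptotic directions, and that seeds at the corners of a large regular
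polygon conquer almost equal cones. We deduce both theorems from the
one-type shape theorem, without concentration inequalities or coalescence
of geodesics. The main step is a short argument about the future minima
of a sequence of passage times. Existence and linear asymptotics of
Busemann functions follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

First-passage percolation (FPP) \cite{HW} turns a graph into a random
metric space by giving its edges random crossing times. Balls in this
metric model the spread of an infection. H\"aggstr\"om and Pemantle
\cite{HP} let several infections start from different seeds, each vertex
being kept by the first one to reach it. They showed that on $\bZ^2$, with
exponential times, two infections can both grow forever. Garet and
Marchand \cite{GM} and Hoffman \cite{H05} extended this to stationary
models.

The form of the conquered territories is tied to the limit shape of a
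single infection. On the Delaunay triangulation of a Poisson process that
shape is a disc, and for this model Pimentel \cite{P07} obtained two
multi-type shape theorems:
\begin{itemize}
\item each branch of the interface between the territories follows one of
finitely many random directions (Theorem \ref{t1} below);
\item with high probability, $k$ seeds at the corners of a large regular
polygon all survive, and each takes a cone of opening almost $2\pi/k$
(Theorem \ref{t2} below).
\end{itemize}
His proof follows the programme of Newman and his coauthors
\cite{N95,LN,HN}. A concentration inequality for passage times bounds the
wandering of geodesics. A local modification and a Burton--Keane count
show that geodesics with a common direction coalesce. This produces
Busemann functions, from which the two theorems are derived.

Softer methods have appeared since, for other models. Hoffman \cite{H08}
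and Gou\'er\'e \cite{G07} use averages of differences of passage times to
prove coexistence of several types, and Gou\'er\'e also bounds the density
of the territories. These results do not give cones or directions. The
work closest to ours is that of Damron and Hanson \cite{DH}, continued by
Ahlberg and Hoffman \cite{AH}, who obtain directed geodesics on $\bZ^2$
without concentration. Damron and Hanson average the laws of Busemann
increments on an enlarged space, take a weak limit, reconstruct a
stationary Busemann function and prove a shape theorem for it.

Our observation is that the multi-type theorems need much less. It is
enough to have, in each realization, one subsequential limit $h$ of
$T(\cdot,nu)-T(0,nu)$, where $T$ is the passage time and $u$ a unit
vector, that grows at nearly full speed \emph{along the single half-line
opposite to $u$}. No stationarity or measurability is asked of $h$, and it
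is found in a few lines (Lemma \ref{lkey}). Since the limit shape is
round, the paths of steepest descent of $h$ stay in a narrow cone around
$u$. One of them belongs entirely to one infection, and such paths fence
in the interface.

Several ingredients are borrowed. Lemma \ref{lkey} is a backward variant
of the subadditive lemma of Karlsson and Margulis
\cite[Proposition 4.2]{KM}, whose use to produce horofunctions goes back
to Karlsson and Ledrappier \cite{KL}. Their inequality would bound $h$ on
the forward half-line, which does not suffice here. The telescoping in the
proof is in the spirit of \cite{GM,H05}. Reading directions from the
growth of a Busemann function is an idea of \cite{H08,DH}, and trapping an
interface between geodesics is used in \cite{FP,P07}.

\subsection{The growth process with several types}

Let $\calP$ be a Poisson process of intensity one in $\bR^2$. The tile
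$C_v$ of $v\in\calP$ is the closed set of points having $v$ as a nearest
point of $\calP$. Almost surely the tiles are convex polygons, and a
bounded set meets finitely many of them. Their corners and sides form the
Voronoi graph $\calV$. Joining two points of $\calP$ when their tiles
share a side gives the Delaunay triangulation $\calD$. Given $\calP$, the
edges of $\calD$ carry independent times $\tau_e\ge0$ with a common
continuous distribution $\bF$. As in \cite{P07}, we assume
\begin{equation}\label{moment}
\int e^{ax}\,\bF(dx)<\infty\quad\text{for some }a>0 .
\end{equation}
Almost surely every $\tau_e$ is positive. The model is invariant under
rigid motions, and every nonzero translation acts ergodically.

For $v,w\in\calP$ let $T(v,w)$ be the infimum of $\sum_e\tau_e$ over paths
from $v$ to $w$. For $x,y\in\bR^2$ put $T(x,y):=T(v(x),v(y))$, where
$v(x)$ is the point of $\calP$ nearest to $x$, ties being broken
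lexicographically. The only result on FPP that we use is the one-type
shape theorem of Vahidi-Asl and Wierman \cite{VW} (see \cite{P06} for the
positivity of the constant): \emph{there is $\mu\in(0,\infty)$ such that,
almost surely,}
\begin{equation}\label{shape}
T(0,x)/|x|\longrightarrow\mu\qquad\text{as }|x|\to\infty .
\end{equation}
In particular $T$-balls contain finitely many vertices, so any two
vertices are joined by a minimizing path, or geodesic. Assumption
\eqref{moment} enters only through \eqref{shape} and $\bE\tau_e<\infty$.

Take seeds $x_1,\dots,x_k\in\bR^2$ and starting times
$d_1,\dots,d_k\in\bR$. A vertex $w$ has \emph{type} $j$ if $j$ is the
smallest index minimizing $d_j+T(x_j,w)$. The \emph{territory} $B_j$ is
the union of the tiles of the vertices of type $j$. The model of
\cite{P07} is the case $d_1=\dots=d_k=0$, in which, almost surely, ties
occur only between seeds sharing a tile. Other starting times will be
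needed only for Theorem \ref{t3}. The \emph{competition interface} is
$\psi:=\bigcup_{i\ne j}B_i\cap B_j$. A \emph{branch} is an infinite
self-avoiding path in $\calV$ whose vertices lie in $\psi$.

Write $\hat x:=x/|x|$, and let $S^1$ be the unit circle. For
$A\subseteq\bR^2$ let $\Lambda(A)$ be the closed set of all limits of
$\hat a_n$ with $a_n\in A$ and $|a_n|\to\infty$. Put
\[
\Lambda_j:=\Lambda(B_j),\qquad
\Theta:=\bigcup_{i\ne j}\Lambda_i\cap\Lambda_j .
\]

\begin{theorem}\label{t1}
Almost surely, for every $k\ge2$ and all seeds and starting times, the set
$\Theta$ is finite, and for every branch $(z_n)$ of the interface
$\hat z_n$ converges to a point of $\Theta$. Moreover, the cone over any
closed arc of $S^1\setminus\Theta$ lies, outside a bounded set, in a
single territory.
\end{theorem}

\begin{remark}\label{rem}
We also show that $\bP(u\in\Theta)=0$ for each $u\in S^1$
(Section \ref{sbuse}). A remark in \cite{P07} sketches, in addition, a
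polynomial rate for the convergence of $\hat z_n$. That rate rests on
concentration estimates and is not recovered here.
\end{remark}

Now let $p_1,\dots,p_k\in S^1$ be the corners of a regular $k$-gon
(antipodal points if $k=2$). Let $B_j^r$ be the territories for the seeds
$rp_1,\dots,rp_k$ with starting times zero. With $\ang$ denoting the angle
between two vectors, set
\[
S_{j,r}:=\{u\in S^1: tu\in B_j^r\text{ for all large }t\},\qquad
S_j(\epsilon):=\{u\in S^1:\ang(u,p_j)\le\tfrac\pi k-\epsilon\}.
\]

\begin{theorem}\label{t2}
Let $k\ge2$ and $\epsilon\in(0,\pi/k)$. Almost surely there is $r_0$ such
that $S_j(\epsilon)\subseteq S_{j,r}$ for all $j$ and all $r\ge r_0$. In
particular,
\[
\lim_{r\to\infty}\bP\big(S_j(\epsilon)\subseteq S_{j,r}
\text{ for all }j=1,\dots,k\big)=1 .
\]
\end{theorem}

\subsection{Horofunctions and Busemann asymptotics}

A \emph{horofunction in direction} $u\in S^1$ is a pointwise limit
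\[
h(x)=\lim_{i\to\infty}\big(T(x,n_iu)-T(0,n_iu)\big),\qquad x\in\bR^2,
\]
along some integers $n_i\to\infty$, which may depend on the realization.
Clearly $h(x)=h(v(x))$ and
\begin{equation}\label{lip}
h(x)-h(y)\le T(x,y).
\end{equation}
An \emph{$h$-ray} is an infinite path $(w_n)_{n\ge0}$ in $\calD$ with
$h(w_{n+1})=h(w_n)-\tau_{(w_n,w_{n+1})}$ for all $n$. There is one from
every vertex $w$. Indeed, for infinitely many $i$ the geodesics from $w$
to $v(n_iu)$ begin with the same edge $(w,w')$, so
$h(w')=h(w)-\tau_{(w,w')}$, and we repeat from $w'$. An $h$-ray is
self-avoiding because $h$ strictly decreases along it. Summing over its
edges and comparing with \eqref{lip} gives
\begin{equation}\label{ray}
T(w_0,w_n)=h(w_0)-h(w_n).
\end{equation}

\begin{proposition}\label{prop}
Fix $u\in S^1$ and $\delta\in(0,1)$. Almost surely there is a horofunction
$h$ in direction $u$ such that
\begin{enumerate}
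\item[(a)] every $h$-ray $(w_n)$ satisfies $|\hat w_n-u|\le2\delta$ for
all large $n$;
\item[(b)] $|h(y)+\mu\,u\cdot y|\le3\mu\delta|y|$ whenever $|y|$ is large
enough.
\end{enumerate}
\end{proposition}

Theorem \ref{t1} needs only part (a). In \cite{P07} the shape theorems are
derived from two theorems on Busemann functions. Here the order is
reversed, and those come out as corollaries.

\begin{theorem}\label{t3}
Fix $u\in S^1$. Almost surely, for all $v,\bar v\in\calP$, the limit
\[
H^u(v,\bar v):=\lim_{|x|\to\infty,\ \hat x\to u}
\big(T(v,x)-T(\bar v,x)\big)
\]
exists, and it is nonzero if $v\ne\bar v$.
\end{theorem}

Put $H^u(x,y):=H^u(v(x),v(y))$ for $x,y\in\bR^2$.

\begin{theorem}\label{t4}
Fix $u\in S^1$. Almost surely $H^u(y,0)=-\mu\,u\cdot y+o(|y|)$ as
$|y|\to\infty$.
\end{theorem}

For $u=(\cos\alpha,\sin\alpha)$ this gives
$H^u((n,0),0)/n\to-\mu\cos\alpha$, whereas \cite{P07} places the limit
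points between $-\mu$ and $-\mu\cos\alpha/(1+\sin\alpha)$ for
$\alpha\in[0,\pi/2)$. Linear asymptotics of this kind are known on the
lattice \cite{DH,AH}.

\subsection*{Overview}
Section \ref{smulti} derives Theorems \ref{t1} and \ref{t2} from
Proposition \ref{prop} and two geometric facts, which are checked in
Section \ref{saux}. Section \ref{shoro} proves Proposition \ref{prop} and
then Theorems \ref{t3} and \ref{t4}. From now on we divide all times by
$\mu$, so that $\mu=1$.

\section{Proof of the shape theorems for several types}\label{smulti}

The first geometric fact is that, almost surely,
\begin{equation}\label{tiles}
\diam C_v=o(|v|)\qquad\text{as }|v|\to\infty .
\end{equation}
The second expresses planarity. By a \emph{path of type $j$} we mean an
infinite self-avoiding path in $\calD$ all of whose vertices have type
$j$.

\begin{lemma}\label{lsep}
Almost surely the following holds for all seeds and starting times. Let
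$\rho,\rho'$ be paths of type $j$, and let $a,b\in S^1$ be such that
$\Lambda(\rho)$ and $\Lambda(\rho')$ lie in different components of
$S^1\setminus\{a,b\}$. Then $\{a,b\}\not\subseteq\Lambda_l$ for every
$l\ne j$.
\end{lemma}

Paths of a single type are supplied by horofunctions.

\begin{lemma}\label{ltype}
Let $h$ be a horofunction and let $j$ be the smallest index minimizing
$d_j+h(x_j)$. Then every $h$-ray from $v(x_j)$ is a path of type $j$.
\end{lemma}

\begin{proof}
For $w$ on the ray and any $l$, \eqref{lip} and \eqref{ray} give
\[
\big(d_l+T(x_l,w)\big)-\big(d_j+T(x_j,w)\big)\ge
\big(d_l+h(x_l)\big)-\big(d_j+h(x_j)\big).
\]
The right side is nonnegative, and it is positive when $l<j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Almost surely Proposition \ref{prop} holds for all rational $\delta$ and
all $u$ in a fixed countable dense set. Take any seeds and starting times.
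By part (a) and Lemma \ref{ltype}, every open arc of $S^1$ contains
$\Lambda(\rho)$ for some path $\rho$ of a single type.

Suppose that $\Lambda_i\cap\Lambda_l$ contains $k+1$ points, with
$i\ne l$. They cut $S^1$ into $k+1$ open arcs, and we choose such a path
for each arc. Two of the paths have the same type $j$. The endpoints $a,b$
of the arc of the first separate its limit directions from those of the
second. Both $a$ and $b$ lie in $\Lambda_i\cap\Lambda_l$, and one of $i,l$
differs from $j$. This contradicts Lemma \ref{lsep}, so $\Theta$ is
finite.

Let $(z_n)$ be a branch. Then $|z_n|\to\infty$ and each $z_n$ lies in two
territories, so every limit point of $(\hat z_n)$ is in $\Theta$. By
\eqref{tiles}, $|\hat z_{n+1}-\hat z_n|\to0$. A sequence in $S^1$ with
vanishing steps and finitely many limit points converges.

Finally, the closed sets $\Lambda_j$ cover $S^1$ and are disjoint off
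$\Theta$. A closed arc avoiding $\Theta$ is connected, so it meets only
one of them. Every other territory then meets the cone over that arc in a
bounded set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $J_j^+$ and $J_j^-$ be the two open arcs that make up
\[
\{u\in S^1:\pi/k-\epsilon<\ang(u,p_j)<\pi/k\},
\]
and let $u_j^\pm$ be their midpoints. The corner $p_j$ is strictly closer
to $u_j^\pm$ than any other corner. So we can fix $\delta\in(0,1)$ such
that, for all $j$ and $l\ne j$,
\[
u_j^\pm\cdot(p_j-p_l)>6\delta\qquad\text{and}\qquad
\{u\in S^1:|u-u_j^\pm|\le2\delta\}\subseteq J_j^\pm .
\]
Let $h_j^\pm$ be the horofunctions given by Proposition \ref{prop} for
$u_j^\pm$ and $\delta$. By part (b) there is $r_0$ such that, for
$r\ge r_0$ and $l\ne j$,
\[
h_j^\pm(rp_l)-h_j^\pm(rp_j)\ge
r\big(u_j^\pm\cdot(p_j-p_l)-6\delta\big)>0 .
\]
Fix $r\ge r_0$. Lemma \ref{ltype} and part (a) give, for every $j$, paths
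$\rho_j^\pm$ of type $j$ with $\Lambda(\rho_j^\pm)\subseteq J_j^\pm$.

Let $a\in S_j(\epsilon)$ and $l\ne j$, and pick
$b\in\Lambda(\rho_l^+)\subseteq\Lambda_l$. Since $\ang(b,p_l)<\pi/k$, we
have $\ang(b,p_j)>\pi/k$. Thus $a$ and $b$ separate $J_j^-$ from $J_j^+$,
and Lemma \ref{lsep} gives $a\notin\Lambda_l$. As this holds for every
$l\ne j$, we have $ta\in B_j^r$ for all large $t$.
\end{proof}

\section{Auxiliary results}\label{saux}

\subsection{Two estimates on passage times}
Let $D(r)$ be the closed disc of radius $r$ about the origin. The two
lemmas of this part are standard (for the second, compare the extended
shape theorem in \cite{AH}), and we include their proofs.

\begin{lemma}\label{lint}
For $u\in S^1$, $\bE\,T(0,u)<\infty$.
\end{lemma}

\begin{proof}
Let $R:=|v(0)|$, which has finite mean. Almost surely the tiles met by the
segment $[0,u]$ define a self-avoiding path from $v(0)$ to $v(u)$. Each
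point of the segment is within $R+1$ of $v(0)$, so this path lies in
$D(R+2)$. Given $R$, the number of points of $\calP\setminus\{v(0)\}$ in
that disc is Poisson with mean $4\pi(R+1)$. Hence
$\bE\,T(0,u)\le4\pi(\bE R+1)\,\bE\tau_e$.
\end{proof}

\begin{lemma}\label{ltwo}
Almost surely, $T(x,y)=|x-y|+o(|x|+|y|)$ as $|x|+|y|\to\infty$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$. Call $z\in\bZ^2$ good if
\[
\big|T(z,y)-|z-y|\big|\le\epsilon|z-y|+K\qquad\text{for all }y\in\bR^2 .
\]
By \eqref{shape} we can choose the constant $K$ so that the probability
$q$ of not being good is less than $\epsilon^2/4$. By the ergodic theorem
for $\bZ^2$, almost surely $D(2r)$ contains $(4\pi q+o(1))r^2$ lattice
points that are not good. Any disc of radius $\epsilon r$ contains
$(\pi\epsilon^2+o(1))r^2$ lattice points. So for large $r$ every
$x\in D(r)$ is within $\epsilon r$ of a good point $z$. Then, for all
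$y\in D(r)$,
\[
\big|T(x,y)-|x-y|\big|\le T(z,x)+|z-x|+\big|T(z,y)-|z-y|\big|
\le6\epsilon r+2K .\qedhere
\]
\end{proof}

If $x$ is interior to $C_v$ then $T(x,v)=0$, so Lemma \ref{ltwo} gives
$|x-v|=o(|x|+|v|)$. This proves \eqref{tiles}.

\subsection{Planar geometry of the territories}

\begin{proof}[Proof of Lemma \ref{lsep}]
First, the vertices of each type form a connected subgraph of $\calD$.
Indeed, let $z$ have type $i$ and let $w$ lie on a geodesic from $v(x_i)$
to $z$. By the triangle inequality,
\[
T(x_m,w)-T(x_i,w)\ge T(x_m,z)-T(x_i,z)\qquad\text{for all }m,
\]
so $w$ has type $i$ too.

Draw each edge $(v,w)$ of $\calD$ as two segments, from $v$ and from $w$
to the midpoint of the side $C_v\cap C_w$. Then the subgraphs of two
different types have disjoint drawings. Join the starting points of $\rho$
and $\rho'$ through vertices of type $j$. This gives a two-sided infinite
curve $\Gamma$ of type $j$. By \eqref{tiles}, the sets of limit directions
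of its two ends are $\Lambda(\rho)$ and $\Lambda(\rho')$. Choose disjoint
closed arcs $I_a,I_b$, centred at $a,b$, which avoid these two closed
sets. For some $R$, the curve $\Gamma$ does not meet the cones over $I_a$
and $I_b$ outside $D(R)$.

Suppose that $a,b\in\Lambda_l$ with $l\ne j$. By \eqref{tiles} each of the
two cones contains a vertex of type $l$ outside $D(R)$. Join these two
vertices through vertices of type $l$, and continue from each of them
radially to infinity. The resulting curve $\Gamma'$ is disjoint from
$\Gamma$.

Now take a very large disc about the origin. The curve $\Gamma'$ crosses
it between two boundary points with directions in $I_a$ and $I_b$. Follow
$\Gamma$ both ways from a fixed point until it first hits the boundary.
The two hitting points have directions close to $\Lambda(\rho)$ and
$\Lambda(\rho')$, hence in different components of
$S^1\setminus(I_a\cup I_b)$. Two curves in a disc whose endpoints
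alternate on the boundary must meet, and this is a contradiction.
\end{proof}

\section{Horofunctions and the Busemann function}\label{shoro}

\subsection{Horofunctions: existence}
This is the main step of the paper.

\begin{lemma}\label{lkey}
Fix $u\in S^1$ and $\lambda\in(0,1)$. Almost surely there are a
horofunction $h$ in direction $u$ and a finite $C$ such that
\[
h(-mu)\ge\lambda m-C\qquad\text{for all integers }m\ge0 .
\]
\end{lemma}

\begin{proof}
For $n\ge0$ put
\[
g_n:=T(-nu,0)-\lambda n,\qquad G_n:=\min_{m\ge n}g_m .
\]
By \eqref{shape}, $g_n/n\to1-\lambda>0$. So the minimum is attained, and
$G_n/n\to1-\lambda$ as well. We have $G_{n+1}=G_n$ unless $G_n=g_n$, and
therefore
\[
0\le G_{n+1}-G_n\le(g_{n+1}-g_n)\,\one_{\{G_n=g_n\}}
\le T\big(-(n+1)u,-nu\big)\,\one_{\{G_n=g_n\}} .
\]
Translation by $nu$ turns the right side into $T(-u,0)\one_{A_n}$, where
\[
A_n:=\big\{T(-mu,nu)-T(0,nu)\ge\lambda m\text{ for all integers }
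m\ge0\big\}.
\]
Summing over $n$ and applying Fatou's lemma,
\[
0<1-\lambda\le\liminf_{N\to\infty}\frac{\bE(G_N-G_0)}N
\le\liminf_{N\to\infty}\frac1N\sum_{n=0}^{N-1}
\bE\big(T(-u,0)\one_{A_n}\big).
\]
If $\one_{A_n}\to0$ almost surely, the last limit would vanish, by Lemma
\ref{lint} and dominated convergence. Hence
$\bP(A_n\text{ infinitely often})>0$.

By ergodicity, almost surely this event occurs for the configuration seen
from $su$, for some integer $s\ge0$. That is, there are infinitely many
$n$ for which
\[
T\big((s-m)u,nu\big)-T(su,nu)\ge\lambda m\qquad\text{for all }m\ge0 .
\]
There are countably many vertices $w$, and
$|T(w,nu)-T(0,nu)|\le T(w,0)$. So a subsequence of these $n$ defines a
horofunction $h$. It satisfies $h((s-m)u)\ge h(su)+\lambda m$ for all
$m\ge0$. Replacing $m$ by $m+s$ finishes the proof.
\end{proof}

\subsection{Horofunctions: direction of the rays and linearity}

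\begin{proof}[Proof of Proposition \ref{prop}]
Take $h$ from Lemma \ref{lkey} with $\lambda=1-\delta^2$, in a realization
where Lemma \ref{ltwo} holds. The rest is deterministic. Let
$y\in\bR^2$, $t>0$ and $m=\lfloor t\rfloor$. By \eqref{lip} and Lemma
\ref{ltwo}, as $t\to\infty$,
\begin{equation}\label{lower}
h(y)\ge h(-mu)-T(-mu,y)\ge(1-\delta^2)t-|tu+y|-o(t+|y|).
\end{equation}

(a) Let $(w_n)$ be an $h$-ray. By \eqref{ray} and \eqref{shape},
\begin{equation}\label{along}
h(w_n)=-|w_n|+o(|w_n|).
\end{equation}
Taking $y=w_n$ and $t=|w_n|$ in \eqref{lower}, we get
$|u+\hat w_n|\ge2-\delta^2-o(1)$. Therefore
\[
|\hat w_n-u|^2=4-|u+\hat w_n|^2\le4\delta^2-\delta^4+o(1),
\]
which proves (a).

(b) Let $|y|\to\infty$ and put $t=|y|/\delta$. For every unit vector $z$,
\begin{equation}\label{sqrt}
|tz+y|=\sqrt{t^2+2t\,z\cdot y+|y|^2}\le t+z\cdot y+\tfrac12\delta|y| .
\end{equation}
With $z=u$, \eqref{lower} becomes
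\[
h(y)\ge-u\cdot y-\tfrac32\delta|y|-o(|y|).
\]
For the upper bound fix one $h$-ray $(w_n)$. By \eqref{tiles},
$|w_{n+1}|/|w_n|\to1$, so the ray has a vertex $w$ with $|w|=t+o(t)$.
Apply in turn \eqref{lip}, then \eqref{along} and Lemma \ref{ltwo}, then
\eqref{sqrt} with $z=-\hat w$, and finally part (a):
\begin{align*}
h(y)\le h(w)+T(w,y)&\le-t+|y-t\hat w|+o(|y|)\\
&\le-\hat w\cdot y+\tfrac12\delta|y|+o(|y|)
\le-u\cdot y+\tfrac52\delta|y|+o(|y|).\qedhere
\end{align*}
\end{proof}

The proof of Theorems \ref{t1} and \ref{t2} is now complete.

\subsection{From competition to the Busemann function}\label{sbuse}
A Busemann limit can fail to exist only in the direction of some
interface, and there are only countably many of those. A similar link
between interfaces and exceptional directions is known in last-passage
percolation \cite{JRS}. The use of Fubini's theorem below follows
\cite{N95,HN}.

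Let $\Xi\subseteq S^1$ be the union of the sets $\Theta$ over all $k$, all
seeds in $\calP$ and all rational starting times. By Theorem \ref{t1},
$\Xi$ is almost surely countable. The event $\{u\in\Xi\}$ is jointly
measurable in $u$ and the configuration, because $u\in\Lambda_j$ means
that for every $n$ there is a vertex $w$ of type $j$ with $|w|>n$ and
$|\hat w-u|<1/n$. By rotation invariance its probability does not depend
on $u$. Fubini's theorem now gives
\begin{equation}\label{atoms}
\bP(u\in\Xi)=0\qquad\text{for every }u\in S^1 .
\end{equation}
This includes the first assertion of Remark \ref{rem}.

\begin{proof}[Proof of Theorem \ref{t3}]
The difference $T(v,x)-T(\bar v,x)$ is bounded in $x$. If it has no limit
as $|x|\to\infty$ and $\hat x\to u$, choose a rational $q$ strictly
between its lower and upper limits. For the seeds $v,\bar v$ with starting
times $0,q$ we then have $u\in\Lambda_1\cap\Lambda_2\subseteq\Xi$. By
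\eqref{atoms}, almost surely all the limits exist.

To see that they are nonzero, condition on $\calP$ and fix distinct
vertices $v,\bar v,z$. Since $\bF$ is continuous,
$Q(\eta):=\sup_s\bP(|\tau_e-s|\le\eta)$ tends to $0$ with $\eta$. Let $T'$
be the passage time in $\calD$ with $v$ deleted. If
$T(v,z)\ge T(\bar v,z)$, a geodesic from $\bar v$ to $z$ avoids $v$, and
so
\[
T(v,z)-T(\bar v,z)=\tau_{(v,w)}+T'(w,z)-T'(\bar v,z)
\]
for some neighbour $w$ of $v$. For each fixed $w$, the time $\tau_{(v,w)}$
is independent of $T'$. A union bound over $w$, and the same argument with
$v$ and $\bar v$ exchanged, give
\[
\bP\big(|T(v,z)-T(\bar v,z)|\le\eta\,\big|\,\calP\big)
\le(\deg v+\deg\bar v)\,Q(\eta).
\]
Take $z=v(nu)$ and let $n\to\infty$. By Fatou's lemma the same bound holds
for $\bP(H^u(v,\bar v)=0\mid\calP)$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By Theorem \ref{t3}, almost surely $H^u(\cdot,0)$ is the only horofunction
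in direction $u$. It therefore satisfies Proposition \ref{prop}(b) for
every rational $\delta\in(0,1)$.
\end{proof}

\end{document}
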